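\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\title{Tight Bounds for Differentially Private Densest Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the additive loss that edge differential privacy forces on the Densest Subgraph (DSG) problem. Dinitz, Kale, Lattanzi, and Vassilvitskii [SODA 2025] showed that $(\epsilon,\delta)$-privacy requires no multiplicative loss. For inverse polynomial $\delta$, their additive loss is $O(\log^{1.5} n/\epsilon)$ in the local (LEDP) model and $O(\log n/\epsilon)$ in the centralized model, while the best lower bound was $\Omega(\sqrt{\log n/\epsilon})$. We give a polynomial-time algorithm that is local, is \emph{purely} private ($\delta=0$), and has purely additive loss $O(\log n/\epsilon)$. We also prove a matching $\Omega(\log n/\epsilon)$ lower bound, which holds even for centralized algorithms with inverse polynomial $\delta$ and constant multiplicative loss.

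There are three extensions. The algorithm handles node weights with the same loss. In the centralized model, the optimal loss as a function of all three parameters is $\Theta(\frac1\epsilon\log(1+\epsilon\min\{n,1/\delta\}))$. Finally, $O(\gamma^{-3}\log n)$ rounds suffice in the pure local model if a factor of $1+\gamma$ is allowed on top of the optimal additive loss.
\end{abstract}

\section{Introduction}

The \emph{density} of a set $S$ of nodes in a graph is $\rho(S)=|E(S)|/|S|$, and the \emph{densest subgraph problem} (DSG) asks for a set achieving the maximum density $\lambda^*$. It is a basic primitive of graph mining, and without privacy it can be solved exactly by flow or linear programming~\cite{Gol84,Cha00}. The edges of a real network are often sensitive, so a series of papers~\cite{NV21,FHS22,DLR22,DKLV25,DHL25,Zho25} has studied DSG under edge differential privacy. This has been done both with a trusted curator (DP) and in the \emph{local} model (LEDP), where each node holds its own adjacency list and everything it says is public.

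Call an algorithm an $(\alpha,\zeta)$-approximation if its output satisfies $\rho(S)\ge\lambda^*/\alpha-\zeta$. The main theorem of Dinitz, Kale, Lattanzi, and Vassilvitskii~\cite{DKLV25} is that $\alpha=1$ is possible under approximate privacy, with $\zeta=O(\frac1\epsilon\log n\sqrt{\log(1/\delta)})$ locally and $\zeta=O(\frac1\epsilon\sqrt{\log n\log(n/\delta)})$ centrally. To our knowledge these bounds have not been improved. Under pure privacy, the known efficient algorithms all lose a multiplicative factor, and in the local model that factor is at least $2$. The best lower bound is $\Omega(\sqrt{\log n/\epsilon})$~\cite{NV21,FHS22}. Table~\ref{tab:results} lists the known results.

This leaves three questions. Is $\delta>0$ needed for a small and purely additive loss? Does the local model cost more than the centralized one? And is the right loss $\sqrt{\log n/\epsilon}$, or $\log n/\epsilon$, or something in between?

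\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|l|c|c|c|}
\hline
Model & Approximation & Rounds & Reference\\
\hline
$\epsilon$-DP & $(1+\gamma,\ O(\frac1\epsilon\log^4 n))$, constant $\gamma$ & & \cite{DLR22}\\
\hline\hline
$\epsilon$-LEDP & $(2,\ O(\frac1\epsilon\log n))$ & $O(n)$ & \cite{DHL25}\\
& $(4+\gamma,\ O(\frac1\epsilon\log n))$, constant $\gamma$ & $O(\log^2 n)$ & \cite{DHL25}\\
& $(2+\gamma,\ O(\frac1{\gamma\epsilon}\log^2 n))$ & $O(\gamma^{-1}\log n)$ & \cite{DKLV25}\\
& $(1,\ O(\frac1\epsilon\sqrt n))$, exponential time & $1$ & \cite{DHL25}\\
& $(1,\ O(\frac1\epsilon\log n))$ & $O(n^2)$ & \textbf{Theorem~\ref{thm:main}}\\
& $(1+\gamma,\ O(\frac1\epsilon\log n))$ & $O(\gamma^{-3}\log n)$ & \textbf{Theorem~\ref{thm:fast}}\\
\hline\hline
$(\epsilon,\delta)$-LEDP & $(1,\ O(\frac1\epsilon\log n\sqrt{\log(1/\delta)}))$ & $O(n^2\log n)$ & \cite{DKLV25}\\
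& $(1,\ O(\frac1\epsilon\sqrt{\log n\log M}))$ & $O(n^2)$ & \textbf{Theorem~\ref{thm:main}}\\
\hline\hline
$(\epsilon,\delta)$-DP & $(1,\ O(\frac1\epsilon\sqrt{\log n\log(n/\delta)}))$ & & \cite{DKLV25}\\
& $(1,\ O(\frac1\epsilon\log(1+\epsilon M)))$ & & \textbf{Theorem~\ref{thm:central}}\\
& lower bound $\Omega(\sqrt{\log n/\epsilon})$, small $\delta$ & & \cite{NV21,FHS22}\\
& lower bound $\Omega(\frac1\epsilon\log(1+\epsilon M))$ & & \textbf{Theorem~\ref{thm:lower}}\\
\hline
\end{tabular}
\caption{Bounds for private DSG, with $\epsilon\le1$ and $M=\min\{n,1/\delta\}$. The entries for Theorems~\ref{thm:lower} and~\ref{thm:central} are for constant success probability, and the other upper bounds hold with high probability. Upper bounds for $\epsilon$-LEDP and lower bounds for $(\epsilon,\delta)$-DP apply to all four models.}
\label{tab:results}
\end{table}

\subsection{Our Results and Techniques}

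\subsubsection{Main result: optimal loss under $\epsilon$-LEDP}

We answer all three questions. Theorem~\ref{thm:main} gives a polynomial-time $\epsilon$-LEDP algorithm which with high probability returns a set $S$ with
\[
\rho(S)\ge\lambda^*-O\left(\frac{\log n}{\epsilon}\right).
\]
For general $\delta\ge 0$ the loss is $O(\frac1\epsilon\sqrt{\log n\log M})$, where $M=\min\{n,1/\delta\}$. For every $\delta$, this improves the local bound of~\cite{DKLV25} by a factor of $\Omega(\sqrt{\log n})$ and is at least as good as their centralized bound.

Theorem~\ref{thm:lower} shows that every $(\epsilon,\delta)$-DP algorithm with constant multiplicative loss has additive loss $\Omega(\log n/\epsilon)$, provided that $\epsilon M\ge n^{\Omega(1)}$. This covers the standard range of parameters. In that range the optimal loss is therefore $\Theta(\log n/\epsilon)$ in all four models: pure or approximate, local or centralized.

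\paragraph{Techniques.}
We build on the noisy multiplicative weights algorithm of~\cite{DKLV25}, which in turn builds on the analysis of Greedy++~\cite{Boob20} by Chekuri, Quanrud, and Torres~\cite{CQT22}. In each of $T$ rounds the curator announces an ordering, and each node reports a noisy count of its earlier neighbors. The method converges at rate $1/\sqrt T$, so it tolerates Gaussian noise of order $\sqrt T$ per round. It does not tolerate the noise of order $T$ that composition demands under pure privacy, and this is the obstacle identified in~\cite{DKLV25}.

We keep the Gaussian noise and avoid composition. Before the protocol starts, each node adds a Laplace variable to each entry of its adjacency vector \emph{with probability $1/\mathrm{poly}(n)$}. With high probability nothing is changed, so utility is unaffected. Privacy, however, improves. The likelihood of any fixed transcript is a Gaussian function of a single adjacency entry, no matter how adaptively the queries were chosen. Pure privacy fails only because the tails of this function fall too quickly, and in those tails the rare Laplace term dominates.

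It remains to save a factor of $\sqrt{\log n}$, which~\cite{DKLV25} lose by repeating an algorithm that succeeds with probability $1/2$. We make one run succeed with high probability using two standard ideas from online learning: we average the iterates, and we apply Markov's inequality to the exponential potential.

For the lower bound we plant a $k$-clique among isolated nodes. Group privacy over all $\binom k2$ edges gives $\epsilon k^2\gtrsim\log n$, which is the order of the known bounds. We instead delete only the $k-1$ edges at one clique node. That node must often be output before the deletion, and afterwards it looks like any other isolated node. This gives $\epsilon k\gtrsim\log n$.

\subsubsection{Extensions and Other Results}

\paragraph{Weights.} With node weights $c_v\ge1$, the local algorithm of~\cite{DKLV25} searches for $\lambda^*$, which costs a multiplicative factor and further logarithms. Our algorithm never uses $\lambda^*$. We prove Theorem~\ref{thm:main} directly for weighted nodes, with no extra loss.

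\paragraph{All parameters in the centralized model.} In Section~\ref{sec:central} we match the lower bound for all $\epsilon\le1$ and all $M$ above an absolute constant: the optimal loss is $\Theta(\frac1\epsilon\log(1+\epsilon M))$. In particular, for fixed $\delta>0$ it does not grow with $n$. The privacy mechanism here is the perturbed minimum cut of Dalirrooyfard, Mitrovi\'c, and Nevmyvaka~\cite{DMN23}, analyzed by the shifting argument of Chandra, Dinitz, Fan, and Zou~\cite{CDFZ24}, with the truncated Laplace noise of~\cite{GDGK20}. What we add is the application to DSG and its tight analysis.

\paragraph{Fewer rounds.} In Section~\ref{sec:fast} we give an $\epsilon$-LEDP $(1+\gamma,O(\log n/\epsilon))$-approximation in $O(\gamma^{-3}\log n)$ rounds. The additive term does not depend on $\gamma$.

\paragraph{What remains open.} When $\epsilon M\le n^{o(1)}$, for example when $\delta$ is a constant, our bounds are tight only in the centralized model. We do not treat directed graphs.

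\subsubsection{Related and Concurrent Work}

Dhulipala et al.~\cite{DHL25} prove an $\Omega(\log n/\epsilon)$ lower bound for the related problem of estimating all core numbers under pure privacy. For DSG they, and also Zhou~\cite{Zho25}, record $\Omega(\sqrt{\log n/\epsilon})$ as the best known.

Hardt and Talwar~\cite{HT10} showed that, for nonadaptive linear queries over a small universe, pure privacy can be far cheaper than composition suggests; see also~\cite{Fit26}. Mixing in rare randomness to obtain pure privacy appears in~\cite{BV19,LWMW25}, where it is applied to the \emph{output} of a mechanism. That is too late for us, since the transcript becomes public as it is produced. Very recently, Zou~\cite{Zou26} used Laplace smoothing of the input for purely private query release, and Nikolov and Tang~\cite{NT26} studied private online release of adaptive linear queries. Both are close in subject to Section~\ref{sec:pure}. We prove what we need from scratch, but we claim no priority for that section as a statement about linear queries. Our claims of novelty concern DSG.

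\subsection{Preliminaries and Notation}\label{sec:prelims}

Graphs $G=(V,E)$ are simple and have $n\ge2$ nodes. Logarithms are natural, $z_+=\max\{z,0\}$, and $1/0=\infty$. Given public weights $c_v\ge1$, let $c(S)=\sum_{v\in S}c_v$ and $\rho(S)=|E(S)|/c(S)$, with $\rho(\emptyset)=0$. We fix a nonempty set $S^*$ of maximum density $\lambda^*$. In Sections~\ref{sec:lower}--\ref{sec:fast} all weights are $1$. Running times assume exact real arithmetic and exact sampling.

\begin{definition}
An algorithm $\mathcal A$ is \emph{$(\epsilon,\delta)$-DP} if $\Pr[\mathcal A(G)\in B]\le e^\epsilon\Pr[\mathcal A(G')\in B]+\delta$ for every event $B$ and all graphs $G,G'$ on $V$ that differ in one edge. We omit $\delta$ when it is $0$.
\end{definition}

\paragraph{Local DP.} In the local model~\cite{DLR22}, only node $v$ sees its adjacency vector $a_v\in\{0,1\}^{V\setminus\{v\}}$. In each round the curator posts queries and the nodes post randomized answers. A protocol is \emph{$(\epsilon,\delta)$-LEDP} if its whole transcript is $(\epsilon,\delta)$-DP. As in~\cite{DHL25}, our nodes keep private randomness between rounds. Appendix~\ref{app:memoryless} shows that memoryless local randomizers can generate the same transcript distribution.

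\paragraph{Parameters.} Throughout, $\epsilon\in(0,1]$ and $\delta\in[0,1/2]$, and $\beta\in(0,1/2]$ is a failure probability. We set
\begin{equation}\label{eq:params}
L=\log\frac{8n^2}{\beta},\qquad
\varsigma=\frac6\epsilon\sqrt{\min\{L,\log(1/\delta)\}},\qquad
M=\min\{n,1/\delta\}.
\end{equation}

\paragraph{Standard facts.} We use post-processing, basic adaptive composition~\cite{DR14}, and the following.
\begin{itemize}
\item \emph{Gaussian composition}~\cite{BS16}. An adaptive sequence of Gaussian mechanisms with $\ell_2$-sensitivities $\Delta_t$ and standard deviations $\tau_t$ is $(\kappa+2\sqrt{\kappa\log(1/\delta)},\delta)$-DP for every $\delta>0$, where $\kappa=\sum_t\Delta_t^2/(2\tau_t^2)$.
\item \emph{Group privacy.} If $\mathcal A$ is $(\epsilon,\delta)$-DP and $G,G'$ differ in $d$ edges, then iterating the definition gives $\Pr[\mathcal A(G)\in B]\le e^{d\epsilon}(\Pr[\mathcal A(G')\in B]+d\delta)$.
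\item \emph{Hoeffding's lemma}~\cite{BLM13}. If $X\in[0,n]$, then $\E[e^{\eta X}]\le\exp(\eta\E[X]+\eta^2n^2/8)$.
\item \emph{Gaussian concentration}~\cite{BLM13}. If $Y$ is an $s$-Lipschitz function (in $\ell_2$) of independent standard Gaussians, then $\Pr[Y<\E[Y]-s\sqrt{2L}]\le e^{-L}$, and likewise for the upper tail.
\end{itemize}

\section{Gaussian Noise with Pure Privacy}\label{sec:pure}

All of our local algorithms are first designed in the following form.

\begin{definition}
A \emph{Gaussian protocol} has $R$ rounds and fixed noise levels $\tau_1,\dots,\tau_R>0$. In round $t$ the curator computes vectors $w_v^{(t)}\in[-1,1]^{V\setminus\{v\}}$ as a deterministic function of all earlier answers. Each node $v$ answers
\[
y_v^{(t)}=\langle w_v^{(t)},a_v\rangle+N_v^{(t)},
\]
where the $N_v^{(t)}\sim N(0,\tau_t^2)$ are independent. The \emph{budget} of the protocol is $\kappa=\sum_t\tau_t^{-2}$.
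\end{definition}

Algorithm~\ref{alg:pure} makes such a protocol purely private. Note that each $\xi_v$ is drawn once and reused in every round.

\begin{algorithm}[ht]
\caption{Pure$(\mathcal P,\epsilon,\theta)$}\label{alg:pure}
\begin{algorithmic}[1]
\STATE Set $b=\epsilon/6$.
\STATE Each node $v$ privately draws $\xi_v\in\R^{V\setminus\{v\}}$ with independent entries. Each entry is $0$ with probability $1-\theta$, and otherwise is drawn from the Laplace density $\frac b2e^{-b|z|}$.
\STATE Run the Gaussian protocol $\mathcal P$, with each node $v$ using $a_v+\xi_v$ in place of $a_v$.
\end{algorithmic}
\end{algorithm}

The analysis rests on a one-dimensional estimate.

\begin{lemma}\label{lem:onedim}
Let $b>0$, $\theta\in(0,1/3]$, and $0<k\le2b^2/\log(3/\theta)$. Define
\[
g(z)=e^{-kz^2/2},\qquad h(z)=\int_\R\frac b2e^{-b|s|}g(z-s)\,ds,\qquad F=(1-\theta)g+\theta h.
\]
Then $|F'(z)|\le3bF(z)$ for all $z\in\R$.
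\end{lemma}
\begin{proof}
The function $h$ is smooth. Writing it as $\int\frac b2e^{-b|z-s|}g(s)\,ds$ shows that $h(z')\le e^{b|z-z'|}h(z)$, so $|h'|\le bh$. We claim that
\begin{equation}\label{eq:gprime}
|g'(z)|\le3b\,g(z)+b\theta\,h(z).
\end{equation}
This suffices, since it gives $|F'|\le3b(1-\theta)g+2b\theta h\le3bF$.

By symmetry assume $z\ge0$, so that $|g'(z)|=kz\,g(z)$. If $kz\le3b$ then~\eqref{eq:gprime} is immediate. Otherwise write $kz=(2+u)b$ with $u>1$, and let $A=\log(3/\theta)>1$. For $0\le s\le A/b$ the bound on $k$ gives $ks^2/2\le bs$, and hence
\[
e^{-bs}\,\frac{g(z-s)}{g(z)}=\exp\left(-bs+kzs-\frac{ks^2}2\right)\ge e^{ubs}.
\]
Keep only $s\in[1/b,A/b]$ in the integral defining $h$, and substitute $r=bs$. For $r\ge1$ we have $e^{(u-1)r}\ge e^{u-1}\ge u$, so
\[
\frac{h(z)}{g(z)}\ge\frac12\int_1^Ae^{ur}\,dr\ge\frac u2\int_1^Ae^r\,dr=\frac u2\left(\frac3\theta-e\right)\ge\frac u\theta,
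\]
where the last step uses $e\le1/\theta$. Thus $|g'(z)|=2b\,g(z)+ub\,g(z)\le2b\,g(z)+b\theta\,h(z)$, which proves~\eqref{eq:gprime}.
\end{proof}

\begin{theorem}\label{thm:pure}
Let $\theta\in(0,1/3]$, and let $\mathcal P$ be a Gaussian protocol with budget $\kappa\le\epsilon^2/(18\log(3/\theta))$. Then Pure$(\mathcal P,\epsilon,\theta)$ is $\epsilon$-LEDP. On every graph, it can be coupled with $\mathcal P$ so that the two transcripts agree with probability at least $1-n^2\theta$.
\end{theorem}
\begin{proof}
For the coupling, use the same Gaussian noise in both protocols. They agree whenever every $\xi_v$ is zero, which has probability at least $1-n^2\theta$.

For privacy, fix any sequence of answers $y\in\R^{R\times V}$. This fixes every query $w_v^{(t)}$. Let $\phi_\tau$ be the density of $N(0,\tau^2)$, and define
\begin{equation}\label{eq:likelihood}
P_v^{(t)}(y\mid a_v)=\E_{\xi_v}\left[\prod_{r=1}^t\phi_{\tau_r}\Big(y_v^{(r)}-\langle w_v^{(r)},a_v+\xi_v\rangle\Big)\right].
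\end{equation}
Conditioned on all the $\xi_v$, the chain rule shows that the density of the transcript at $y$ is the product over $v$ of the bracketed expressions with $t=R$. Since the $\xi_v$ are independent, the unconditional density is $\prod_vP_v^{(R)}(y\mid a_v)$.

We claim that flipping one entry $a_{vu}$ changes $P_v^{(t)}(y\mid a_v)$ by a factor of at most $e^{\epsilon/2}$. Condition on all entries of $\xi_v$ other than $\xi_{vu}$, and view the product in~\eqref{eq:likelihood} as a function of $z=a_{vu}+\xi_{vu}$. Let
\[
k=\sum_{r\le t}\frac{(w_{vu}^{(r)})^2}{\tau_r^2}\le\kappa\le\frac{2b^2}{\log(3/\theta)}.
\]
If $k=0$, the product does not depend on $z$. Otherwise, completing the square shows that it equals $Ce^{-k(z-z_0)^2/2}$, where $C>0$ and $z_0$ depend on neither $a_{vu}$ nor $\xi_{vu}$. Since $\xi_{vu}$ is symmetric, the expectation over $\xi_{vu}$ is $C\,F(a_{vu}-z_0)$, with $F$ as in Lemma~\ref{lem:onedim}. By that lemma $\log F$ is $3b$-Lipschitz, so flipping $a_{vu}$ changes this by a factor of at most $e^{3b}=e^{\epsilon/2}$. Averaging over the other entries of $\xi_v$ proves the claim.

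Changing the edge $\{u,v\}$ flips only $a_{vu}$ and $a_{uv}$. So the density at every $y$ changes by a factor of at most $e^\epsilon$. The queries and the output are functions of $y$, so the whole transcript is $\epsilon$-DP.
\end{proof}

We will use this in a form that covers pure and approximate privacy together.

\begin{corollary}\label{cor:compile}
Let $\mathcal P$ be a Gaussian protocol with budget at most $2/\varsigma^2$. There is an $(\epsilon,\delta)$-LEDP protocol, with the same rounds and polynomial overhead, which on every graph can be coupled to agree with $\mathcal P$ with probability at least $1-\beta/2$.
\end{corollary}
\begin{proof}
If $L\le\log(1/\delta)$, the budget is at most $\epsilon^2/(18L)$. Apply Theorem~\ref{thm:pure} with $\theta=3e^{-L}$, for which $n^2\theta=3\beta/8$.

Otherwise the budget is $\kappa\le\epsilon^2/(18\log(1/\delta))$, and we run $\mathcal P$ unchanged. Each round has $\ell_2$-sensitivity at most $\sqrt2$. Gaussian composition then gives $(\epsilon,\delta)$-privacy, since $\kappa+2\sqrt{\kappa\log(1/\delta)}\le\epsilon/12+\epsilon/2$.
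\end{proof}

\section{Main Result: Purely Additive DSG with Pure Local Privacy}\label{sec:main}

By Corollary~\ref{cor:compile}, it is enough to design a Gaussian protocol with budget $2/\varsigma^2$ and loss $O(\varsigma\sqrt L)$. After some background in Section~\ref{sec:background}, we spend half of the budget on finding an ordering with a dense prefix (Section~\ref{sec:core}) and half on finding that prefix (Section~\ref{sec:peeling}). Node weights $c_v\ge1$ are allowed throughout this section.

\subsection{Background From Charikar and From Chekuri, Quanrud, Torres}\label{sec:background}

For an ordering $\sigma$ of $V$, let $q(\sigma)_v$ be the number of neighbors of $v$ that come before $v$. This is the inner product of $a_v$ with a $0/1$ vector determined by $\sigma$, so it is a valid query in a Gaussian protocol. Let $S^*_\sigma$ be a densest prefix of $\sigma$. We say that $\sigma$ \emph{sorts} $x\in\R^V$ if it lists the nodes in nonincreasing order of $x$; our algorithms break ties by node ID. Define the concave function
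\[
f(x)=\sum_{\{u,v\}\in E}\min\{x_u,x_v\}.
\]
The following facts are known~\cite{Cha00,CQT22,DKLV25}, and we include the short proof.

\begin{lemma}\label{lem:background}
Let $\sigma$ be an ordering of $V$.
\begin{enumerate}
\item[(a)] For every $S\subseteq V$ we have $\sum_{v\in S}q(\sigma)_v\ge|E(S)|$, with equality if $S$ is a prefix of $\sigma$.
\item[(b)] If $\sigma$ sorts $x$, then $\langle x,q(\sigma)\rangle=f(x)$.
\item[(c)] If $\sigma$ sorts $x$, where $x\ge0$ and $\sum_vc_vx_v=1$, then $f(x)\le\rho(S^*_\sigma)\le\lambda^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each edge is counted in $q(\sigma)$ exactly once, at its later endpoint. This gives (a) and (b). For (c), each set $S_r=\{v:x_v>r\}$ is empty or a prefix of $\sigma$, so
\[
f(x)=\int_0^\infty|E(S_r)|\,dr\le\rho(S^*_\sigma)\int_0^\infty c(S_r)\,dr=\rho(S^*_\sigma).\qedhere
\]
\end{proof}

\subsection{Finding a Good Ordering in One Run}\label{sec:core}

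\subsubsection{The Algorithm}

Algorithm~\ref{alg:core} is Hedge~\cite{FS97} with one expert per node. With unit weights, it asks the same queries as DSG-LEDP-core of~\cite{DKLV25}. The difference is the last line: that algorithm returns the ordering from a random round, whereas we sort the average of the iterates.

\begin{algorithm}[ht]
\caption{Averaged-Core$(T,s)$}\label{alg:core}
\begin{algorithmic}[1]
\STATE Set $\tau=s\sqrt T$, $\eta=\sqrt L/(sT)$, and $\ell_v^{(1)}=0$ for all $v$.
\FOR{$t=1$ to $T$}
\STATE The curator sets $W^{(t)}=\sum_v\exp(\eta\ell_v^{(t)})$, $\ p_v^{(t)}=\exp(\eta\ell_v^{(t)})/W^{(t)}$, and $x_v^{(t)}=p_v^{(t)}/c_v$.
\STATE The curator posts the ordering $\sigma^{(t)}$ that sorts $x^{(t)}$.
\STATE Each node $v$ posts $y_v^{(t)}=q(\sigma^{(t)})_v+N_v^{(t)}$, where $N_v^{(t)}\sim N(0,\tau^2)$.
\STATE \label{line:update} The curator sets $\ell_v^{(t+1)}=\ell_v^{(t)}+y_v^{(t)}/c_v$.
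\ENDFOR
\RETURN the ordering that sorts $\bar x=\frac1T\sum_{t=1}^Tx^{(t)}$.
\end{algorithmic}
\end{algorithm}

\subsubsection{Analysis}

Averaged-Core is a Gaussian protocol with budget $T/\tau^2=1/s^2$. For utility, we bound the largest final load $\ell_v^{(T+1)}$ from above in terms of $f(\bar x)$, and from below in terms of $\lambda^*$. We state the upper bound in a form that does not depend on the update in line~\ref{line:update}, because Section~\ref{sec:fast} changes that line. Write $\mathbb E_t$ for expectation conditioned on the rounds before $t$.

\begin{lemma}\label{lem:potential}
Let $\mu>0$, and suppose that $\mathbb E_t[W^{(t+1)}]\le W^{(t)}\exp(\mu\eta f(x^{(t)})+\eta^2\tau^2)$ for every $t$. Then with probability at least $1-ne^{-L}$,
\[
\frac1T\max_v\ell_v^{(T+1)}\le\mu f(\bar x)+2s\sqrt L.
\]
\end{lemma}
\begin{proof}
Let $X_t=W^{(t+1)}\exp\big(-\sum_{r\le t}(\mu\eta f(x^{(r)})+\eta^2\tau^2)\big)$, so that $X_0=n$. Since $x^{(t)}$ is determined before round $t$, the hypothesis says that $\mathbb E_t[X_t]\le X_{t-1}$. Hence $\E[X_T]\le n$, and by Markov's inequality $X_T\le e^L$ with probability at least $1-ne^{-L}$. On this event, using $T\eta^2\tau^2=L$ and the concavity of $f$,
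\[
\eta\max_v\ell_v^{(T+1)}\le\log W^{(T+1)}\le\mu\eta\sum_{t=1}^Tf(x^{(t)})+2L\le\mu\eta Tf(\bar x)+2L.
\]
Now divide by $\eta T=\sqrt L/s$.
\end{proof}

\begin{theorem}\label{thm:core}
Suppose $T\ge n^2/s^2$. With probability at least $1-2ne^{-L}$, the ordering $\sigma$ returned by Averaged-Core$(T,s)$ satisfies $\rho(S^*_\sigma)\ge\lambda^*-4s\sqrt L$.
\end{theorem}
\begin{proof}
Fix $t$ and let $g_v=q(\sigma^{(t)})_v/c_v\in[0,n]$. By Lemma~\ref{lem:background}(b), $\langle p^{(t)},g\rangle=\langle x^{(t)},q(\sigma^{(t)})\rangle=f(x^{(t)})$. The Gaussian moment generating function, $c_v\ge1$, and Hoeffding's lemma give
\[
\frac{\mathbb E_t[W^{(t+1)}]}{W^{(t)}}=\sum_vp_v^{(t)}\exp\left(\eta g_v+\frac{\eta^2\tau^2}{2c_v^2}\right)\le\exp\left(\eta f(x^{(t)})+\frac{\eta^2n^2}8+\frac{\eta^2\tau^2}2\right).
\]
Since $n\le\tau$, Lemma~\ref{lem:potential} applies with $\mu=1$.

In the other direction, the largest load is at least the weighted average load on $S^*$. So by Lemma~\ref{lem:background}(a),
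\[
\frac1T\max_v\ell_v^{(T+1)}\ge\frac1{Tc(S^*)}\sum_{v\in S^*}\sum_{t=1}^Ty_v^{(t)}\ge\lambda^*+\frac1{Tc(S^*)}\sum_{v\in S^*}\sum_{t=1}^TN_v^{(t)}.
\]
The last term is a centered Gaussian with variance $s^2|S^*|/c(S^*)^2\le s^2$. It is therefore at least $-s\sqrt{2L}$ with probability at least $1-e^{-L}$. When both bounds hold we get $f(\bar x)\ge\lambda^*-(2+\sqrt2)s\sqrt L$. Since $\sum_vc_v\bar x_v=1$, Lemma~\ref{lem:background}(c) completes the proof.
\end{proof}

\subsection{Subroutine: Peeling}\label{sec:peeling}

To pick a prefix we use the subroutine Peeling$(\sigma,s)$ of~\cite{DKLV25}. Each node posts $y_v=q(\sigma)_v+N(0,s^2)$. The curator computes $\hat\rho(S)=\sum_{v\in S}y_v/c(S)$ for every nonempty prefix $S$ of $\sigma$, and returns the prefix with the largest estimate together with that estimate. This takes one round and has budget $1/s^2$.

\begin{lemma}[\cite{DKLV25}]\label{lem:peeling}
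With probability at least $1-2ne^{-L}$, every nonempty prefix $S$ of $\sigma$ has $|\hat\rho(S)-\rho(S)|\le s\sqrt{2L}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:background}(a), $\hat\rho(S)-\rho(S)$ is a centered Gaussian with variance $s^2|S|/c(S)^2\le s^2$. Take a union bound over the $n$ prefixes and both tails.
\end{proof}

\subsection{The Final Algorithm and Its Analysis}

\begin{algorithm}[ht]
\caption{Additive-DSG (run through Corollary~\ref{cor:compile})}\label{alg:final}
\begin{algorithmic}[1]
\STATE $\sigma\leftarrow$ Averaged-Core$(\lceil n^2/\varsigma^2\rceil,\varsigma)$.
\RETURN the set found by Peeling$(\sigma,\varsigma)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,1]$, $\delta\in[0,1/2]$, and $\beta\in(0,1/2]$. There is a polynomial-time $(\epsilon,\delta)$-LEDP algorithm with $O(n^2)$ rounds which, on every graph with node weights $c_v\ge1$, returns with probability at least $1-\beta$ a set $S$ with
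\[
\rho(S)\ge\lambda^*-\frac{42}\epsilon\sqrt{\log\frac{8n^2}\beta\cdot\log\min\left\{\frac{8n^2}\beta,\frac1\delta\right\}}.
\]
In particular, for $\delta=0$ and $\beta=1/\mathrm{poly}(n)$ it is an $\epsilon$-LEDP $(1,O(\log n/\epsilon))$-approximation.
\end{theorem}
\begin{proof}
\emph{Privacy.} Additive-DSG is a Gaussian protocol with budget $1/\varsigma^2+1/\varsigma^2$. Our algorithm is the $(\epsilon,\delta)$-LEDP protocol that Corollary~\ref{cor:compile} produces from it.

\emph{Utility.} By Theorem~\ref{thm:core} and Lemma~\ref{lem:peeling}, with probability at least $1-4ne^{-L}\ge1-\beta/2$ the Gaussian protocol returns a set $S$ with
\[
\rho(S)\ge\rho(S^*_\sigma)-2\varsigma\sqrt{2L}\ge\lambda^*-7\varsigma\sqrt L.
\]
Our algorithm returns the same set except with probability $\beta/2$. Substituting~\eqref{eq:params} gives the bound.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

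The following bound is for centralized algorithms with unlimited running time. It therefore also applies to local algorithms with any number of rounds.

\begin{theorem}\label{thm:lower}
Let $\alpha\ge1$ and $\zeta\ge0$. Suppose that $\mathcal A$ is $(\epsilon,\delta)$-DP and that, on every $n$-node graph, it returns with probability at least $1/2$ a set $S$ with $\rho(S)\ge\lambda^*/\alpha-\zeta$. Then
\[
\zeta\ge\frac1{4\alpha}\left\lfloor\frac1{2\epsilon}\log\left(1+\frac{\epsilon M}{36\alpha^2}\right)\right\rfloor.
\]
\end{theorem}
\begin{proof}
Let $d$ be the value of the floor, and suppose for contradiction that $\zeta<d/(4\alpha)$. Then $d\ge1$, and $\log(1+z)\le z$ gives $d\le n/72$. For $K\subseteq V$, let $G_K$ consist of a clique on $K$ and no other edges. For $u\in V$, let $B_u$ be the family of sets $S$ with $u\in S$ and $|S|\le4\alpha d$. Choose $K$ uniformly among the sets of size $d+1$, and choose $u$ uniformly from $K$. We compare the probability of $B_u$ on $G_K$ and on $G_{K\setminus\{u\}}$.

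First fix $K$. The optimal density in $G_K$ is $d/2$, so with probability at least $1/2$ the set $S=\mathcal A(G_K)$ has $\rho(S)\ge d/(4\alpha)$. Suppose this happens, and let $j=|S\cap K|$, so that $\rho(S)=j(j-1)/(2|S|)$. Since $j\le d+1$, we get $|S|\le2\alpha(d+1)\le4\alpha d$. Since $j\le|S|$, we get $j\ge1+d/(2\alpha)\ge|K|/(2\alpha)$. Given $K$, the node $u$ is independent of $S$, so
\[
\Pr[\mathcal A(G_K)\in B_u]\ge\frac12\cdot\frac1{2\alpha}=\frac1{4\alpha}.
\]

Next fix $K'=K\setminus\{u\}$. Given $K'$, the node $u$ is uniform among the other $n-d$ nodes and is independent of $\mathcal A(G_{K'})$. So
\[
\Pr[\mathcal A(G_{K\setminus\{u\}})\in B_u]\le\frac{4\alpha d}{n-d}\le\frac{8\alpha d}n.
\]

The two graphs differ in exactly $d$ edges. Applying group privacy to each pair $(K,u)$ and averaging,
\[
\frac1{4\alpha}\le e^{\epsilon d}\left(\frac{8\alpha d}n+d\delta\right)\le\frac{9\alpha d\,e^{\epsilon d}}M.
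\]
Thus $\epsilon d\,e^{\epsilon d}\ge\epsilon M/(36\alpha^2)$. But $ze^z<e^{2z}-1$ for $z>0$, and $e^{2\epsilon d}-1\le\epsilon M/(36\alpha^2)$ by the choice of $d$. This is a contradiction.
\end{proof}

Together with Theorem~\ref{thm:main}, this settles the standard range of parameters.

\begin{corollary}
Fix constants $\alpha\ge1$ and $c>0$, and suppose that $n$ is large and $\epsilon M\ge n^c$. In each of the models $\epsilon$-LEDP, $(\epsilon,\delta)$-LEDP, $\epsilon$-DP, and $(\epsilon,\delta)$-DP, the least $\zeta$ for which an $(\alpha,\zeta)$-approximation is possible with high probability is $\Theta(\log n/\epsilon)$.
\end{corollary}

\section{All Parameters in the Centralized Setting}\label{sec:central}

We now match Theorem~\ref{thm:lower} when $\epsilon M$ is small as well. Set
\[
b=\frac\epsilon3,\qquad H=\frac1b\log\left(1+9\epsilon\min\left\{\frac n{\beta^2},\frac1\delta\right\}\right).
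\]
Let $\mathcal D$ have density proportional to $e^{-b|z|}$. Its support is $[-H,H]$ if $1/\delta\le n/\beta^2$ (the \emph{truncated} case), and is $\R$ otherwise. Write $Z(S)=\sum_{v\in S}Z_v$.

\begin{algorithm}[ht]
\caption{Perturbed-Cut}\label{alg:central}
\begin{algorithmic}[1]
\STATE Draw $Z_0$ and $(Z_v)_{v\in V}$ independently from $\mathcal D$.
\STATE Compute $\lambda^*$, and set $\lambda=\lambda^*+Z_0-3H$.
\RETURN a set $S\subseteq V$ maximizing $\Psi(S)=|E(S)|+Z(S)-\lambda|S|$ (or $V$, if that set is empty).
\end{algorithmic}
\end{algorithm}

Since $2|E(S)|=\sum_{v\in S}\deg(v)-|E(S,V\setminus S)|$, the function $-\Psi$ is a cut function plus a linear term. So the last line is a minimum $s$-$t$ cut computation, as in~\cite{Gol84}.

\subsection{Privacy}

\begin{lemma}\label{lem:central-privacy}
Perturbed-Cut is $(\epsilon,\delta)$-DP.
\end{lemma}
\begin{proof}
Let $\delta_0$ be the probability that adding $1$ to a sample of $\mathcal D$ takes it out of the support. By symmetry, the probability is the same for subtracting $1$. Without truncation $\delta_0=0$. With truncation $H\ge3\log(1+9/\delta)\ge1$ by concavity of the logarithm, and
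\[
\delta_0=\frac{e^b-1}{2(e^{bH}-1)}\le\frac b{9\epsilon/\delta}=\frac\delta{27}.
\]
Within the support, a shift of at most $1$ changes the density by a factor of at most $e^b$. One edge changes $\lambda^*$ by at most $1$, so releasing $\lambda$ is $(b,\delta_0)$-DP.

Now fix $\lambda$, let $G$ and $G'$ differ in the edge $\{u,v\}$, and condition on $Z_w$ for all nodes $w\ne u,v$. For $I\subseteq\{u,v\}$, let $S_I$ maximize $\Psi$ among the sets with $S\cap\{u,v\}=I$. Almost surely $S_I$ is unique. It does not depend on $Z_u$, $Z_v$, or the edge $\{u,v\}$, since these contribute equally to all such sets. So on both graphs the maximizer is one of the same four sets, and ties have probability $0$.

Let $A_I\subseteq\R^2$ be the set of values of $(Z_u,Z_v)$ for which $S_I$ is the unique maximizer on $G$, and define $A_I'$ in the same way for $G'$. Let $\chi\in\{-1,1\}^{\{u,v\}}$ equal $+1$ exactly on $I$. For $J\ne I$, adding $\chi$ to $(Z_u,Z_v)$ increases $\Psi(S_I)-\Psi(S_J)$ by $|I\triangle J|\ge1$, while passing from $G$ to $G'$ decreases it by at most $1$. Hence $A_I+\chi\subseteq A_I'$. Adding $\chi$ leaves the support with probability at most $2\delta_0$, and otherwise changes the density by a factor of at most $e^{2b}$. So
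\[
\Pr[(Z_u,Z_v)\in A_I]\le e^{2b}\Pr[(Z_u,Z_v)\in A_I']+2\delta_0.
\]
Summing over at most four sets $I$ and removing the conditioning, the last line is $(2b,8\delta_0)$-DP for each fixed $\lambda$. By composition the algorithm is $(3b,9\delta_0)$-DP.
\end{proof}

\subsection{Utility}

\begin{theorem}\label{thm:central}
Perturbed-Cut is $(\epsilon,\delta)$-DP, runs in polynomial time, and with probability at least $1-\beta$ returns a set $S$ with
\[
\rho(S)\ge\lambda^*-5H=\lambda^*-\frac{15}\epsilon\log\left(1+9\epsilon\min\left\{\frac n{\beta^2},\frac1\delta\right\}\right).
\]
\end{theorem}
\begin{proof}
Privacy is Lemma~\ref{lem:central-privacy}. For utility we may assume that $\lambda^*>H$, and so $n\ge|S^*|\ge\lambda^*>H$. Consider the three events
\[
|Z_0|\le H,\qquad Z(S^*)\ge-H|S^*|,\qquad\sum_{v\in V}(Z_v-H)_+\le H^2.
\]
Suppose they all hold. The first gives $\lambda^*-4H\le\lambda\le\lambda^*-2H$. With the second, this gives $\Psi(S^*)\ge H|S^*|>H^2$. So the maximizer $S$ is nonempty and has $\Psi(S)>H^2$. The third gives $Z(S)\le H|S|+H^2$. Therefore
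\[
|E(S)|=\Psi(S)-Z(S)+\lambda|S|\ge(\lambda-H)|S|\ge(\lambda^*-5H)|S|.
\]

In the truncated case the three events always hold, so consider the untruncated case. We must have $\epsilon n\ge1$, since otherwise concavity would give $H\ge3n\log(1+9/\beta^2)>n$. Hence $bH\ge1$ and $e^{-bH}\le\beta^2/(9\epsilon n)\le\beta^2/9$.

The first event fails with probability $e^{-bH}\le\beta^2/9$. For the second, let $\bar Z=Z(S^*)/|S^*|$. Convexity gives $\E[e^{-b\bar Z/2}]\le\E[e^{-bZ_0/2}]=4/3$, so the event fails with probability at most $\frac43e^{-bH/2}\le4\beta/9$. For the third,
\[
\E\Big[\sum_v(Z_v-H)_+\Big]=\frac{ne^{-bH}}{2b}\le\frac{\beta^2}{54b^2}\le\frac{\beta^2H^2}{54},
\]
so by Markov's inequality it fails with probability at most $\beta^2/54$. The three failure probabilities sum to less than $\beta$.
\end{proof}

\begin{corollary}
Let $\epsilon\in(0,1]$ and $M=\min\{n,1/\delta\}\ge240$. The least purely additive loss that an $(\epsilon,\delta)$-DP algorithm for DSG can achieve with probability $2/3$ is $\Theta\left(\frac1\epsilon\log(1+\epsilon M)\right)$.
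\end{corollary}
\begin{proof}
We use the inequality $\log(1+Cz)\le C\log(1+z)$ for $C\ge1$ and $z\ge0$. The upper bound then follows from Theorem~\ref{thm:central} with $\beta=1/3$. In Theorem~\ref{thm:lower} with $\alpha=1$, the argument of the floor is at least $\frac12\log(1+M/36)\ge1$. So the floor loses a factor of at most $2$, and $\zeta\ge\frac1{576\epsilon}\log(1+\epsilon M)$.
\end{proof}

\section{An $\epsilon$-LEDP Algorithm with Few Rounds}\label{sec:fast}

Theorem~\ref{thm:core} needs many rounds because a single count can be as large as $n$. We now cap the updates, in the spirit of gradient truncation for positive LPs~\cite{AO15}. Fix $\gamma\in(0,1/2]$ and $T=\lceil L/\gamma^3\rceil$. Given $s$, let
\[
\Gamma=s\sqrt L,\qquad D=\Gamma/\gamma^2.
\]
Define Capped-Core$(s)$ to be Averaged-Core$(T,s)$ with unit weights and with line~\ref{line:update} replaced by
\[
\ell_v^{(t+1)}=\ell_v^{(t)}+\min\{y_v^{(t)},2D\}.
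\]
The curator applies the cap, so this is still a Gaussian protocol with budget $1/s^2$.

\subsection{Analysis at One Noise Level}

\begin{lemma}\label{lem:capped}
Suppose $\Gamma\ge\gamma\lambda^*$. With probability at least $1-2ne^{-L}$, the ordering $\sigma$ returned by Capped-Core$(s)$ satisfies $\rho(S^*_\sigma)\ge\lambda^*-9\Gamma$.
\end{lemma}
\begin{proof}
Write $q_v^{(t)}=q(\sigma^{(t)})_v$. Since $L/\gamma^3\le T\le2L/\gamma^3$, we have $\eta D=L/(\gamma^2T)\le\gamma$ and $\tau^2\le2\Gamma^2/\gamma^3$.

We first bound the loads from above. Bounding the update by $y_v^{(t)}$ if $q_v^{(t)}\le2D$, and by $2D$ otherwise, gives
\[
\mathbb E_t\big[e^{\eta\min\{y_v^{(t)},2D\}}\big]\le e^{\eta^2\tau^2/2}\,e^z,\qquad\text{where }z=\eta\min\{q_v^{(t)},2D\}\in[0,2\gamma].
\]
Since $z\le1$, we have $e^z\le1+z+z^2\le1+(1+2\gamma)\eta q_v^{(t)}$. Averaging over $v\sim p^{(t)}$ and using Lemma~\ref{lem:background}(b), we see that Lemma~\ref{lem:potential} applies with $\mu=1+2\gamma$. So with probability at least $1-ne^{-L}$,
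\begin{equation}\label{eq:capped-upper}
\frac1T\max_v\ell_v^{(T+1)}\le(1+2\gamma)f(\bar x)+2\Gamma.
\end{equation}

Next we remove the noise. We have $\min\{y_v^{(t)},2D\}\ge\min\{q_v^{(t)},D\}+\min\{N_v^{(t)},D\}$. Let $Y_v=\frac1T\sum_t\min\{N_v^{(t)},D\}$. Since $\max_{r\ge1}(r-1)/r^4=27/256<1/8$, every real $N$ satisfies $(N-D)_+\le N^4/(8D^3)$. Hence
\[
\E[Y_v]=-\E\big[(N_v^{(1)}-D)_+\big]\ge-\frac{3\tau^4}{8D^3}\ge-\frac32\Gamma.
\]
As a function of the standard Gaussians $N_v^{(t)}/\tau$, the variable $Y_v$ has Lipschitz constant $\tau/\sqrt T=s$. So with probability at least $1-ne^{-L}$, every $v$ has $Y_v\ge-(\frac32+\sqrt2)\Gamma\ge-3\Gamma$. Together with~\eqref{eq:capped-upper}, this gives
\begin{equation}\label{eq:capped-loads}
\frac1T\sum_{t=1}^T\min\{q_v^{(t)},D\}\le m\quad\text{for all }v,\qquad\text{where }m=(1+2\gamma)f(\bar x)+5\Gamma.
\end{equation}

Finally we show that the cap discards few edges. Call $v$ \emph{heavy} in round $t$ if $q_v^{(t)}>D$. By~\eqref{eq:capped-loads}, each node is heavy in at most an $m/D$ fraction of the rounds. So each edge has no heavy endpoint in at least a $1-2m/D$ fraction of the rounds. In each round, $\sum_{v\in S^*}\min\{q_v^{(t)},D\}$ is at least the number of edges of $E(S^*)$ with no heavy endpoint. Summing~\eqref{eq:capped-loads} over $S^*$ therefore gives $m\ge\lambda^*(1-2m/D)$.

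By hypothesis $\lambda^*/D\le\gamma$, so $m\ge\lambda^*/(1+2\gamma)\ge\lambda^*-2\Gamma$. On the other hand, $f(\bar x)\le\lambda^*$ gives $m\le f(\bar x)+7\Gamma$. Thus $\rho(S^*_\sigma)\ge f(\bar x)\ge\lambda^*-9\Gamma$ by Lemma~\ref{lem:background}(c).
\end{proof}

\subsection{Full Algorithm and Analysis}

The best noise level depends on $\lambda^*$, so we try all powers of two in parallel. Larger guesses use more noise, and so the budgets form a geometric series. A similar accounting is used for continual release in~\cite{Zho25}.

\begin{algorithm}[ht]
\caption{Fast-DSG (run through Corollary~\ref{cor:compile})}\label{alg:fast}
\begin{algorithmic}[1]
\FOR{$j=1$ to $J=\lceil\log_2n\rceil$, in parallel}
\STATE Set $s_j=2^j\varsigma$ and $\Gamma_j=s_j\sqrt L$.
\STATE $\sigma_j\leftarrow$ Capped-Core$(s_j)$, and then $(S_j,\hat\rho_j)\leftarrow$ Peeling$(\sigma_j,s_j)$.
\ENDFOR
\RETURN the set $S_j$ for which $\hat\rho_j-2\Gamma_j$ is largest.
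\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:fast}
Let $\gamma\in(0,1/2]$. There is an $(\epsilon,\delta)$-LEDP algorithm with $\lceil L/\gamma^3\rceil+1$ rounds, each taking polynomial time, which with probability at least $1-\beta$ returns a set $S$ with
\[
\rho(S)\ge(1-26\gamma)\lambda^*-26\varsigma\sqrt L.
\]
In particular, after rescaling $\gamma$, there is an $\epsilon$-LEDP algorithm with $O(\gamma^{-3}\log n)$ rounds that is a $(1+\gamma,O(\log n/\epsilon))$-approximation with high probability.
\end{theorem}
\begin{proof}
\emph{Privacy.} Asking the $J$ queries of a round one after another does not change the distribution of the transcript. Viewed this way, Fast-DSG is a Gaussian protocol with budget $\sum_j2/s_j^2\le2/\varsigma^2$, so Corollary~\ref{cor:compile} applies.

\emph{Utility.} Since $\varsigma\sqrt L\ge1$, we have $\Gamma_J\ge n\ge\gamma\lambda^*$. Let $i$ be the least index with $\Gamma_i\ge\gamma\lambda^*$, so that $\Gamma_i\le2\gamma\lambda^*+2\varsigma\sqrt L$. In the Gaussian protocol, the conclusion of Lemma~\ref{lem:capped} holds for $i$ and that of Lemma~\ref{lem:peeling} holds for every $j$, except with probability $2n(J+1)e^{-L}\le\beta/2$. In that case $\rho(S_j)\ge\hat\rho_j-2\Gamma_j$ for every $j$. So the returned set satisfies
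\[
\rho(S)\ge\hat\rho_i-2\Gamma_i\ge\rho(S^*_{\sigma_i})-4\Gamma_i\ge\lambda^*-13\Gamma_i\ge(1-26\gamma)\lambda^*-26\varsigma\sqrt L.
\]
Corollary~\ref{cor:compile} adds at most $\beta/2$ to the failure probability.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AO15} Z.~Allen-Zhu and L.~Orecchia. Using optimization to break the epsilon barrier: A faster and simpler width-independent algorithm for solving positive linear programs in parallel. In \emph{SODA}, 2015.
\bibitem{BV19} V.~Balcer and S.~Vadhan. Differential privacy on finite computers. \emph{Journal of Privacy and Confidentiality}, 9(2), 2019.
\bibitem{Boob20} D.~Boob, Y.~Gao, R.~Peng, S.~Sawlani, C.~Tsourakakis, D.~Wang, and J.~Wang. Flowless: Extracting densest subgraphs without flow computations. In \emph{WWW}, 2020.
\bibitem{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
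\bibitem{BS16} M.~Bun and T.~Steinke. Concentrated differential privacy: Simplifications, extensions, and lower bounds. In \emph{TCC}, 2016.
\bibitem{CDFZ24} R.~Chandra, M.~Dinitz, C.~Fan, and Z.~Zou. Differentially private algorithms for graph cuts: A shifting mechanism approach and more. arXiv:2407.06911, 2024.
\bibitem{Cha00} M.~Charikar. Greedy approximation algorithms for finding dense components in a graph. In \emph{APPROX}, 2000.
\bibitem{CQT22} C.~Chekuri, K.~Quanrud, and M.~R. Torres. Densest subgraph: Supermodularity, iterative peeling, and flow. In \emph{SODA}, 2022.
\bibitem{DMN23} M.~Dalirrooyfard, S.~Mitrovi\'c, and Y.~Nevmyvaka. Nearly tight bounds for differentially private multiway cut. In \emph{NeurIPS}, 2023.
\bibitem{DHL25} L.~Dhulipala, M.~Henzinger, G.~Z. Li, Q.~C. Liu, A.~R. Sricharan, and L.~Zhu. Near-optimal differentially private graph algorithms via the multidimensional AboveThreshold mechanism. arXiv:2508.02182, 2025. See also arXiv:2312.07706.
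\bibitem{DLR22} L.~Dhulipala, Q.~C. Liu, S.~Raskhodnikova, J.~Shi, J.~Shun, and S.~Yu. Differential privacy from locally adjustable graph algorithms: $k$-core decomposition, low out-degree ordering, and densest subgraphs. In \emph{FOCS}, 2022.
\bibitem{DKLV25} M.~Dinitz, S.~Kale, S.~Lattanzi, and S.~Vassilvitskii. Almost tight bounds for differentially private densest subgraph. In \emph{SODA}, 2025. arXiv:2308.10316.
\bibitem{DR14} C.~Dwork and A.~Roth. The algorithmic foundations of differential privacy. \emph{Foundations and Trends in Theoretical Computer Science}, 9(3--4), 2014.
\bibitem{FHS22} A.~Farhadi, M.~Hajiaghayi, and E.~Shi. Differentially private densest subgraph. In \emph{AISTATS}, 2022.
\bibitem{Fit26} J.~Fitzsimons. Pure-DP statistical query release at the conjectured square-root rate. arXiv:2607.20418, 2026.
\bibitem{FS97} Y.~Freund and R.~E. Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. \emph{Journal of Computer and System Sciences}, 55(1), 1997.
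\bibitem{GDGK20} Q.~Geng, W.~Ding, R.~Guo, and S.~Kumar. Tight analysis of privacy and utility tradeoff in approximate differential privacy. In \emph{AISTATS}, 2020.
\bibitem{Gol84} A.~V. Goldberg. Finding a maximum density subgraph. Technical report, UC Berkeley, 1984.
\bibitem{HT10} M.~Hardt and K.~Talwar. On the geometry of differential privacy. In \emph{STOC}, 2010.
\bibitem{LWMW25} Y.~Lin, E.~Wang, Y.-A. Ma, and Y.-X. Wang. Purifying approximate differential privacy with randomized post-processing. arXiv:2503.21071, 2025.
\bibitem{NV21} D.~Nguyen and A.~Vullikanti. Differentially private densest subgraph detection. In \emph{ICML}, 2021.
\bibitem{NT26} A.~Nikolov and H.~Tang. Private online release of adaptive linear queries. arXiv:2611.05602, 2026.
\bibitem{Zho25} F.~Zhou. Continual release of densest subgraphs: Privacy amplification \& sublinear space via subsampling. arXiv:2510.11640, 2025.
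\bibitem{Zou26} Z.~Zou. Pure differentially private query release via Laplace input smoothing. arXiv:2611.04721, 2026.
\end{thebibliography}

\appendix
\section{Connection to Local Randomizers}\label{app:memoryless}

The formal definition of LEDP in~\cite{DLR22,DKLV25} asks that each message come from a \emph{local randomizer}, that is, a private algorithm chosen from the public history and applied to the node's adjacency list. In Algorithm~\ref{alg:pure} a node also remembers $\xi_v$. We check that this makes no difference to the transcript.

By the proof of Theorem~\ref{thm:pure}, the first $t$ rounds have density $\prod_vP_v^{(t)}(y\mid a_v)$, where $P_v^{(0)}=1$. The only answer from round $t$ that appears in $P_v^{(t)}$ is $y_v^{(t)}$. So given the earlier rounds, the answers in round $t$ are independent, and $y_v^{(t)}$ has density
\[
P_v^{(t)}(y\mid a_v)\big/P_v^{(t-1)}(y\mid a_v).
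\]
This density is determined by $a_v$ and the public history. Flipping one entry of $a_v$ changes the numerator and the denominator by a factor of at most $e^{\epsilon/2}$ each. Sampling from it with fresh randomness is therefore an $\epsilon$-local randomizer, and these randomizers generate exactly the transcript distribution of Algorithm~\ref{alg:pure}. All of our privacy, utility, and round bounds thus hold for memoryless nodes. The running time bounds refer to the implementation that stores $\xi_v$.

\end{document}
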